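\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}

\title[Unit groups with prescribed Galois module structure]
{A short construction of unit groups with prescribed Galois module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite $p$-group.
Kataoka and Ozaki showed that every $\Z_p[G]$-lattice with the right character is, up to free summands, the $p$-adic unit group of an unramified $G$-extension.
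We give a short proof that quotes only textbook results.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $p$ is an odd prime.
We write $E_K$ for the unit group of a number field $K$ and $h_K$ for its class number, and we put $\cE_K=E_K\otimes_\Z\Z_p$.
For a finite group $G$, a $\Z_p[G]$-lattice is a $\Z_p[G]$-module that is free of finite rank over $\Z_p$.
Our aim is a simpler proof of the following result.

\begin{thm}[Kataoka--Ozaki {\cite[Theorem 1.1]{KO}}]\label{thm:main}
Suppose that $G$ is a finite $p$-group and that $C$ is a $\Z_p[G]$-lattice for which $(C\otimes_{\Z_p}\Q_p)\oplus\Q_p$ is free over $\Q_p[G]$.
Then there are an unramified $G$-extension $K/k$ of number fields, an integer $s\ge0$, and a $\Z_p[G]$-isomorphism
\[
\cE_K\simeq C\oplus\Z_p[G]^{\oplus s}.
\]
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)]
In the opposite direction, Burns--Lim--Maire \cite{BLM} and Kumon--Lim \cite{KL} constrain $\cE_K$ in terms of ramification and class groups.
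Ozaki \cite{Oz2} had earlier reduced the realization problem for the cohomology groups of units to group theory.
\item[(2)]
The proof in \cite{KO} quotes two substantial results.
One is the Tate sequence of Ritter--Weiss \cite{RW}, together with the description of its last term by Gruenberg's translation functor.
The other is Ozaki's theorem \cite{Oz} that every finite $p$-group is the group of a $p$-class field tower.
We do not use the first, and we prove what we need of the second.
\item[(3)]
From \cite{KO} we keep the plan of encoding $C$ in a finite $p$-group, the finite-index embedding that begins the proof of Proposition \ref{prop:group}, and the use of Schanuel's lemma.
\item[(4)]
Our construction of towers combines two known ideas.
The induction with two primes and a diagonal base change is that of Ozaki \cite{Oz} and Hajir--Maire--Ramakrishna \cite{HMR}.
Prescribing the extension class by the Shafarevich--Weil theorem is the method of Kim \cite[Sections 2--4]{Kim}, who also has versions of Proposition \ref{prop:units}, of Lemma \ref{lem:primes}, and of our class number argument.
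Kim obtains the structure of the units from \cite{KO}, and hence from \cite{RW}.
We obtain it directly, by the classical argument behind Tate's theorem \cite{Ta}.
\end{itemize}
\end{rem}

The simplification comes from studying the units at the top $L$ of the $p$-class field tower instead of in $K$.
There the class group plays no role, and two cohomology groups suffice to show that $\cE_L$ is a third syzygy of $\Z_p$ (Section \ref{sec:cft}).
Units satisfy Galois descent, so it remains to write $C$, up to free summands, as the invariants of a third syzygy, and to build a tower with a given group.
Both are done in Section \ref{sec:proof}.
The description of $\cE_L$ serves twice, since it also supplies the primes from which the tower is built.
A reader who grants the existence of towers, as \cite{KO} does, needs only Propositions \ref{prop:units}(1) and \ref{prop:group}.

\section{Units of a finite $p$-class field tower}\label{sec:cft}

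In this section $\Gamma$ is a finite $p$-group.
Free modules always have finite rank.

\subsection{Standard facts}

We use the Krull--Schmidt theorem for $\Z_p[\Gamma]$-lattices, the duality $X^*=\Hom_{\Z_p}(X,\Z_p)$, which is exact on lattices and preserves freeness, and the following facts.

\begin{itemize}
\item[(F1)]
A $\Z_p[\Gamma]$-lattice $X$ with $H^3(\Gamma,X)=H^4(\Gamma,X)=0$ is free.
Indeed, $X/pX$ is then free over $\F_p[\Gamma]$ by \cite[Chapter IV, \S9]{CF}, and a basis lifts.
\item[(F2)]
Let $L/k$ be a $\Gamma$-extension of number fields and $\bC_L$ the id\`ele class group.
Then $H^1(\Gamma,\bC_L)=0$, and $H^2(\Gamma,\bC_L)$ is cyclic of order $|\Gamma|$, generated by the fundamental class $u$ \cite[Chapter VII, \S\S9, 11]{CF}.
\item[(F3)]
(Shafarevich--Weil.)
If moreover $L'/L$ is finite abelian and $L'/k$ is Galois, then the reciprocity map $\rec\colon\bC_L\to\Gal(L'/L)$ is $\Gamma$-equivariant, and $\rec_*u$ is the class of $\Gal(L'/k)$ as an extension of $\Gamma$ by $\Gal(L'/L)$.
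See \cite[Chapter XV]{AT} or \cite[Chapter VII, \S11]{CF}.
\end{itemize}

A \emph{third syzygy} over $\Gamma$ is a module $\Omega$ in an exact sequence
\[
0\longrightarrow\Omega\longrightarrow P_2\longrightarrow P_1\longrightarrow P_0\longrightarrow\Z_p\longrightarrow0
\]
with each $P_i$ free over $\Z_p[\Gamma]$.
For any $\Z_p[\Gamma]$-module $M$, the group $H^3(\Gamma,M)$ is the cokernel of $\Hom_{\Z_p[\Gamma]}(P_2,M)\to\Hom_{\Z_p[\Gamma]}(\Omega,M)$.
So if $\omega\in H^3(\Gamma,\Omega)$ denotes the class of the identity, then
\begin{equation}\label{eq:univ}
H^3(\Gamma,M)=\{f_*\omega \mid f\in\Hom_{\Z_p[\Gamma]}(\Omega,M)\}.
\end{equation}
By dimension shifting, $H^3(\Gamma,\Omega)\simeq\hat H^0(\Gamma,\Z_p)$ has order $|\Gamma|$, and $H^4(\Gamma,\Omega)\simeq H^1(\Gamma,\Z_p)=0$.

\subsection{Structure of the units}

We call an unramified $\Gamma$-extension $L/k$ of number fields a \emph{$\Gamma$-tower} if $p\nmid h_L$ and $\mu_p\not\subseteq L$.
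In that case $\cE_L$ is a lattice, and its rank tends to infinity with $[k:\Q]$.

Let $\bU_L$ be the group of id\`eles that are units at all finite primes.
Tensoring $1\to E_L\to\bU_L\to\bC_L\to\Cl_L\to1$ over $\Z$ with $\Z_p$ gives the exact sequence
\begin{equation}\label{eq:idele}
0\longrightarrow\cE_L\longrightarrow\bU_L\otimes\Z_p\longrightarrow\bC_L\otimes\Z_p\longrightarrow0.
\end{equation}
The module $\bU_L$ is cohomologically trivial because $L/k$ is unramified, and tensoring with the flat module $\Z_p$ commutes with the cohomology of $\Gamma$.
Hence (F2) shows that $H^2(\Gamma,\cE_L)=0$ and that $H^3(\Gamma,\cE_L)$ is cyclic of order $|\Gamma|$.
It is generated by the image $\alpha$ of $u$ under the connecting map of \eqref{eq:idele}.

\begin{prop}\label{prop:units}
Let $L/k$ be a $\Gamma$-tower.
\begin{itemize}
\item[(1)]
Let $\Omega$ be a third syzygy over $\Gamma$.
If $[k:\Q]$ is large enough in terms of $\Omega$, then $\cE_L\simeq\Omega\oplus\Z_p[\Gamma]^{\oplus t}$ for some $t\ge0$.
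\item[(2)]
Let $M$ be a finite $\Z_p[\Gamma]$-module.
If $[k:\Q]$ is large enough in terms of $\Gamma$ and $M$, then every element of $H^3(\Gamma,M)$ equals $\varphi_*\alpha$ for some surjective $\Z_p[\Gamma]$-homomorphism $\varphi\colon\cE_L\to M$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By \eqref{eq:univ}, some map $\Omega\to\cE_L$ sends $\omega$ to $\alpha$.
It is bijective on $H^3$, since both groups have order $|\Gamma|$ and $\alpha$ is a generator.
Add a free module $P$ to make this map surjective:
\[
0\longrightarrow X\longrightarrow\Omega\oplus P\longrightarrow\cE_L\longrightarrow0.
\]
As $H^2(\Gamma,\cE_L)=H^4(\Gamma,\Omega)=0$, the long exact sequence gives $H^3(\Gamma,X)=H^4(\Gamma,X)=0$.
So $X$ is free by (F1).
The dual sequence therefore splits, and $\Omega\oplus P\simeq\cE_L\oplus X$.
Once the rank of $\cE_L$ is at least that of $\Omega$, we have $P\simeq X\oplus\Z_p[\Gamma]^{\oplus t}$, and we cancel $X$ by Krull--Schmidt.

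(2) Fix a third syzygy $\Omega$.
By (1) we may write $\cE_L=\Omega\oplus\Z_p[\Gamma]^{\oplus t}$ with $t\ge|M|$.
Then $\alpha$ generates $H^3(\Gamma,\cE_L)=H^3(\Gamma,\Omega)$, so $\omega=c\alpha$ for an integer $c$.
Write the given class as $f_*\omega$.
Let $\varphi$ be $cf$ on $\Omega$ and any surjection on the free summand.
\end{proof}

\subsection{Primes with prescribed residue maps}

Let $L/k$ be a $\Gamma$-tower.
For a finite prime $v\nmid p$ of $k$, put $V_v=(\cO_L/v\cO_L)^\times\otimes\F_p$.
For a finite set $S$ of such primes, let $L_S$ be the maximal elementary abelian $p$-extension of $L$ unramified outside $S$.
It is Galois over $k$.
By \eqref{eq:idele} and class field theory, reduction and reciprocity give an exact sequence
\begin{equation}\label{eq:ray}
\cE_L\longrightarrow\bigoplus_{v\in S}V_v\longrightarrow\Gal(L_S/L)\longrightarrow0,
\end{equation}
in which the image of $V_v$ is the subgroup generated by the inertia groups above $v$.

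\begin{lem}\label{lem:primes}
Let $\varphi\colon\cE_L\to\F_p[\Gamma]$ be a $\Z_p[\Gamma]$-homomorphism, $L_1/L$ a finite abelian $p$-extension, and $\tau\in\Gal(L_1/L)$.
There are infinitely many primes $v\nmid p$ of $k$ such that
\begin{itemize}
\item[(a)] some $\Gamma$-isomorphism $V_v\simeq\F_p[\Gamma]$ turns the reduction map $\cE_L\to V_v$ into $\varphi$;
\item[(b)] some prime $w\mid v$ of $L$ is unramified in $L_1$ with Frobenius $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda(x)$ be the coefficient of $1$ in $\varphi(x)$, so that $\varphi(x)=\sum_{\gamma\in\Gamma}\lambda(\gamma^{-1}x)\gamma$.
Put $\tilde L=L(\mu_p)$ and $T=\tilde L(E_L^{1/p})$, and identify the group $\mu_p$ with $\F_p$.
Since $p\nmid[\tilde L:L]$, Kummer theory gives $\Gal(T/\tilde L)=\Hom(E_L,\mu_p)$.
The group $\Gal(\tilde L/L)$ acts on this through the cyclotomic character, which is nontrivial, and it acts trivially on $\Gal(L_1\tilde L/\tilde L)=\Gal(L_1/L)$.
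Hence $T\cap L_1\tilde L=\tilde L$.

By Chebotarev's theorem, there are infinitely many primes $\tilde w$ of $\tilde L$, unramified and of degree one over $\Q$, whose Frobenius in $TL_1/\tilde L$ is $(\lambda,\tau)$.
Let $w$ and $v$ be the primes of $L$ and $k$ below $\tilde w$.
Then (b) holds, and $v$ splits completely in $L$.
The $p$-th power residue symbol at $\tilde w$ is a surjection $\chi\colon(\cO_L/w)^\times\to\F_p$ that agrees with $\lambda$ on $E_L$.
So $x\mapsto\sum_\gamma\chi(\gamma^{-1}x)\gamma$ is an isomorphism as in (a).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the algebraic step.

\begin{prop}\label{prop:group}
Let $G$ and $C$ be as in Theorem \ref{thm:main}.
There are a finite $p$-group $\Gamma$, a normal subgroup $A$ with $\Gamma/A=G$, and a third syzygy $\Omega$ over $\Gamma$ such that $\Omega^A\simeq C\oplus\Z_p[G]^{\oplus n}$ for some $n\ge0$.
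\end{prop}

\begin{proof}
Recall that a presentation $G=F/R$, with $F$ a free group of rank $d$, gives an exact sequence
\begin{equation}\label{eq:rel}
0\longrightarrow R^{\ab}\otimes\Z_p\longrightarrow\Z_p[G]^{\oplus d}\longrightarrow\Z_p[G]\longrightarrow\Z_p\longrightarrow0
\end{equation}
\cite[Chapter II, \S5]{Br}.
The first map is given by Fox derivatives, so it is compatible with replacing $R$ by a smaller normal subgroup of $F$.

Write $(C\otimes\Q_p)\oplus\Q_p\simeq\Q_p[G]^{\oplus r}$.
For every large $m$, the dual of a surjection $\Z_p[G]^{\oplus m}\to C^*$ gives an exact sequence of lattices
\begin{equation}\label{eq:N}
0\longrightarrow C\longrightarrow\Z_p[G]^{\oplus m}\longrightarrow N\longrightarrow0.
\end{equation}
Take $m$ so large that $G$ has a presentation $F/R$ with $d=m-r+1$ generators, and put $Y=R^{\ab}\otimes\Z_p$.
By \eqref{eq:rel} and \eqref{eq:N}, both $Y\otimes\Q_p$ and $N\otimes\Q_p$ are isomorphic to $\Q_p\oplus\Q_p[G]^{\oplus(d-1)}$.
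We may thus regard $N$ as a submodule of finite index in $Y$.

Let $R'$ be the kernel of the surjection $R\to Y/N$.
It is normal in $F$ because $N$ is $G$-stable.
Put $\Gamma=F/R'$ and $A=R/R'\simeq Y/N$.
Then $\Gamma$ is a finite $p$-group with $\Gamma/A=G$.
Tensoring the exact sequence $(R')^{\ab}\to R^{\ab}\to Y/N\to0$ with $\Z_p$, we see that $Y'=(R')^{\ab}\otimes\Z_p$ has image $N$ in $Y$.

By \eqref{eq:rel} for $\Gamma=F/R'$, we have $Y'\subseteq\Z_p[\Gamma]^{\oplus d}$.
Choose a homomorphism $\partial\colon\Z_p[\Gamma]^{\oplus n}\to\Z_p[\Gamma]^{\oplus d}$ with image $Y'$.
Its kernel $\Omega_0$ is a third syzygy over $\Gamma$.
Multiplication by $\sum_{a\in A}a$ identifies $\Z_p[G]$ with the invariants $\Z_p[\Gamma]^A$.
Under this identification, the restriction of $\partial$ to $A$-invariants is the reduction $\Z_p[G]^{\oplus n}\to\Z_p[G]^{\oplus d}$ of $\partial$, whose image is $N$.
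We obtain an exact sequence
\[
0\longrightarrow\Omega_0^A\longrightarrow\Z_p[G]^{\oplus n}\longrightarrow N\longrightarrow0.
\]
Schanuel's lemma and \eqref{eq:N} give $\Omega_0^A\oplus\Z_p[G]^{\oplus m}\simeq C\oplus\Z_p[G]^{\oplus n}$.
So we can take $\Omega=\Omega_0\oplus\Z_p[\Gamma]^{\oplus m}$, which is again a third syzygy.
\end{proof}

Next we prove the form of Ozaki's theorem that we need.

\begin{prop}\label{prop:tower}
Every finite $p$-group is the Galois group of towers $L/k$ with $[k:\Q]$ arbitrarily large.
\end{prop}

\begin{proof}
We use induction on the order of the group.
For the trivial group, take a prime $\ell\equiv1\pmod{p^e}$ with $e$ large, and let $L=k$ be the subfield of $\Q(\mu_\ell)$ of degree $p^e$.
It is totally real.
Also $p\nmid h_L$, since a Galois $p$-extension ramified at only one prime preserves the property of having class number prime to $p$ \cite[Theorem 10.4]{Wa}.

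Now let $\Gamma'$ be a nontrivial finite $p$-group.
Write it as a central extension of a group $\Gamma$ by $\F_p$, with class $\varepsilon\in H^2(\Gamma,\F_p)$.
Let $I\subseteq\F_p[\Gamma]$ be the augmentation ideal, and let $\delta\colon H^2(\Gamma,\F_p)\to H^3(\Gamma,I)$ be the connecting isomorphism.
By induction, take a $\Gamma$-tower $L/k$ with $[k:\Q]$ large.
Proposition \ref{prop:units}(2) gives a surjection
\[
\varphi=(\varphi_1,\varphi_2)\colon\cE_L\longrightarrow I^{\oplus2}
\qquad\text{with}\qquad
\varphi_*\alpha=(\delta\varepsilon,\delta\varepsilon).
\]

\emph{The field.}
By Lemma \ref{lem:primes}, choose a prime $v_1$ with reduction map $\varphi_1$.
Then $L_1=L_{\{v_1\}}$ has degree $p$ over $L$ by \eqref{eq:ray}.
By the lemma again, choose $v_2\ne v_1$ with reduction map $\varphi_2$ such that a prime $w\mid v_2$ of $L$ is inert in $L_1$.
Put $L'=L_{\{v_1,v_2\}}$.
Then \eqref{eq:ray} identifies $\Gal(L'/L)$ with $(\F_p[\Gamma]/I)^{\oplus2}=\F_p^{\oplus2}$.
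As $\Gamma$ acts trivially on this group, every prime above $v_1$ has inertia group $\F_p\oplus0$, and every prime above $v_2$ has inertia group $0\oplus\F_p$.
Since $w$ is ramified in $L'$ and inert in $L_1$, its decomposition group is all of $\Gal(L'/L)$.

\emph{The group.}
By construction, the diagram
\[
\begin{CD}
0 @>>> \cE_L @>>> \bU_L\otimes\Z_p @>>> \bC_L\otimes\Z_p @>>> 0\\
@. @V{\varphi}VV @VVV @VV{\rec}V @.\\
0 @>>> I^{\oplus2} @>>> \F_p[\Gamma]^{\oplus2} @>>> \F_p^{\oplus2} @>>> 0
\end{CD}
\]
commutes, where the middle arrow is reduction at $v_1$ and $v_2$.
As $\delta$ is injective, it follows that $\rec_*u=(\varepsilon,\varepsilon)$.
By (F3), $\Gal(L'/k)$ is the fibre product $\Gamma'\times_\Gamma\Gamma'$, as an extension of $\Gamma$ by $\F_p^{\oplus2}$.
Let $k'\supseteq k$ be the fixed field of the diagonal copy of $\Gamma'$.
Because $L/k$ is unramified, the only nontrivial inertia groups of $L'/k$ are $\F_p\oplus0$ and $0\oplus\F_p$.
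Both meet the diagonal trivially, so $L'/k'$ is an unramified $\Gamma'$-extension.
We have $\mu_p\not\subseteq L'$ because $[L':L]$ is a power of $p$.

\emph{The class number.}
Let $H$ be the Hilbert $p$-class field of $L'$, and consider the finite $p$-group $D=\Gal(H/L)$.
Since $H/L$ is unramified outside $\{v_1,v_2\}$, the Frattini quotient of $D$ is $\Gal(L'/L)$.
So any subgroup of $D$ that maps onto $\Gal(L'/L)$ equals $D$.
It follows that $D$ is generated by its nontrivial inertia groups, which have order $p$, and that $D$ is the decomposition group of a prime above $w$.
The inertia group of that prime is then normal of order $p$, hence central, and the quotient by it is cyclic.
Thus $D$ is abelian.
Being generated by elements of order $p$, it is elementary abelian, so $H=L'$.
Therefore $p\nmid h_{L'}$, and $L'/k'$ is a $\Gamma'$-tower.
\end{proof}

The theorem now follows by taking invariants.

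\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$, $A$ and $\Omega$ be as in Proposition \ref{prop:group}.
By Propositions \ref{prop:tower} and \ref{prop:units}(1), there is a $\Gamma$-tower $L/k$ with $\cE_L\simeq\Omega\oplus\Z_p[\Gamma]^{\oplus t}$.
The field $K=L^A$ is an unramified $G$-extension of $k$.
Since $E_K=E_L^A$ and $\Z_p$ is flat over $\Z$, we get
\[
\cE_K=\cE_L^A\simeq\Omega^A\oplus\Z_p[G]^{\oplus t}\simeq C\oplus\Z_p[G]^{\oplus(n+t)}.\qedhere
\]
\end{proof}

\begin{rem}
The choice of signature noted in \cite{KO} also follows.
Our field $k$ is totally real, because each step of the induction takes place in a Galois extension of odd degree.
To make it totally imaginary, take $\ell\equiv3\pmod4$ at the start of the induction and adjoin $\sqrt{-1}$.
The resulting starting field is unramified at $p$, and it is a cyclic $p$-extension of $\Q(\sqrt{-1})$ ramified at a single prime, so the same proof applies.
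\end{rem}

\end{document}
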